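\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The exact degree threshold for large removable forests\\ in $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of a $k$-connected graph is \emph{removable} if the graph stays
$k$-connected when its edges are deleted. Let $F$ be a forest with $m$ vertices
and maximum degree $\Delta\ge1$. We show that a $k$-connected graph of minimum
degree at least $\max\{k+\Delta,\,m-1,\,2500k\}$ contains a removable copy of
$F$. Hence, for each $k$ and all but finitely many forests, the least minimum
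degree forcing a removable copy is exactly $\max\{k+\Delta,\,m-1\}$. Hasunuma
obtained this value for trees when $k\le2$. For general $k$, the bounds of Clay
and Jord\'an and of Liu and Ning have the number of edges of $F$ in place of
$\Delta$. We also show that the term $2500k$ can be dropped if the host graph is
$(k+2)$-connected. The proofs rest on the cuts that appear when one more edge
makes a subgraph non-removable.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

Throughout, graphs are finite and have no loops or parallel edges. The minimum
and maximum degrees of a graph $G$ are denoted by $\delta(G)$ and $\Delta(G)$.
If $F$ is a subgraph of $G$, then $G-F$ stands for the spanning subgraph with
edge set $E(G)\setminus E(F)$. When $G$ is $k$-connected, we call $F$
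\emph{$k$-removable} if $G-F$ is $k$-connected as well.

By a theorem of Halin~\cite{halin}, minimum degree $k+1$ forces a $k$-removable
edge in a $k$-connected graph. Much later work asks what minimum degree forces a
larger removable subgraph of a given shape; the survey~\cite{tm} covers both
this problem and its analogue for vertex deletion. For a forest $F$ with at
least one edge, let $f(k,F)$ be the least integer $d$ such that every
$k$-connected graph $G$ with $\delta(G)\ge d$ contains a $k$-removable copy of
$F$. If $F$ has $m$ vertices, then
\begin{equation}\label{eq:lower}
f(k,F)\ge\max\{k+\Delta(F),\,m-1\}.
\end{equation}
Indeed, if $d$ denotes the right-hand side, then $K_d$ is $k$-connected and has
minimum degree $d-1$. Either it has fewer than $m$ vertices, or deleting any copy
of $F$ from it leaves a vertex of degree $k-1$.

Hasunuma~\cite{hasunuma} proved that equality holds in~\eqref{eq:lower} when $F$
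is a tree and $k\le2$. For general $k$, he conjectured that $f(k,T)\le k+m-1$
for every tree $T$ on $m$ vertices. The case $k=3$ was settled
in~\cite{llh,yt}, and the whole conjecture by Clay and Jord\'an~\cite{cj}. Liu
and Ning~\cite{ln} then proved a conjecture from~\cite{cj} on forests by showing
that
\begin{equation}\label{eq:ln}
f(k,F)\le\max\{k+|E(F)|,\,m-1\}.
\end{equation}
For a star, \eqref{eq:lower} and~\eqref{eq:ln} agree, but for every other tree
they differ. Matchings were studied in~\cite{lzfm,ckp,chu}, and the theorem of
Chu~\cite{chu} gives equality in~\eqref{eq:lower} for them.

We prove that the lower bound is the true value as soon as it exceeds a fixed
multiple of $k$. Since $k$ is always clear from the context, we write
\emph{removable} for \emph{$k$-removable}.

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $F$ be a forest on $m$ vertices, and let $G$ be a $k$-connected
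graph with
\[
\delta(G)\ge\max\{k+\Delta(F),\,m-1,\,2500k\}.
\]
Then $G$ contains a removable copy of $F$.
\end{theorem}

Combined with~\eqref{eq:lower}, this determines $f(k,F)$ for each $k$ and all
but finitely many forests.

\begin{corollary}\label{cor:exact}
If $F$ is a forest with at least one edge and with $m>2500k$ vertices, then
\[
f(k,F)=\max\{k+\Delta(F),\,m-1\}.
\]
\end{corollary}

Thus, for a large tree $T$ with $\Delta(T)\le m-1-k$, the minimum degree $m-1$
that is needed to force any copy of $T$ already forces a removable one. We have
not tried to optimize the constant $2500$, and we do not know whether the term
$2500k$ can be omitted in general. It can be omitted when $G$ has a little
connectivity to spare.

\begin{theorem}\label{thm:spare}
Let $k\ge1$, let $F$ be a forest on $m$ vertices, and let $G$ be a graph. In each
of the following cases, $G$ contains a $k$-removable copy of $F$.
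\begin{enumerate}[(i)]
\item $G$ is $(k+2)$-connected and $\delta(G)\ge\max\{k+\Delta(F),\,m-1\}$.
\item $G$ is $(k+1)$-connected and $\delta(G)\ge\max\{k+\Delta(F),\,m\}$.
\end{enumerate}
\end{theorem}

We embed the forest one edge at a time, keeping it removable. An edge at the
current vertex $x$ that cannot be added crosses a small cut, and the far sides
of these cuts are disjoint. If each far side contains an embedded vertex not
adjacent to $x$, then the usual count for greedy embedding remains valid. We
arrange this, up to a controlled error, by working in a part of $G$ that no
small cut splits. The remaining task is to recover the degree lost at the
boundary of that part.

In Section~\ref{sec:prelim} we fix terminology and count the edges that cannot
be added at a vertex. In Section~\ref{sec:regions} we choose the part of $G$ in
which the embedding takes place. Theorem~\ref{thm:main} is proved in
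Section~\ref{sec:proof}, where three types of trees are treated separately.
Section~\ref{sec:further} contains the proof of Theorem~\ref{thm:spare} and a
conjecture on the remaining cases.

%=======================================================================
\section{Preliminaries and auxiliary lemmas}\label{sec:prelim}
%=======================================================================

In Sections~\ref{sec:prelim}--\ref{sec:proof}, $G$ is a $k$-connected graph. We
write $N_H(v)$ and $\deg_H(v)$ for the set of neighbors and the degree of $v$ in
a graph $H$, and $G[X]$ for the subgraph of $G$ induced by $X$. For disjoint
$X,Y\subseteq V(G)$, the number of edges of $G$ between $X$ and $Y$ is $e(X,Y)$.
If $F$ is a subgraph of $G$ and $xy\in E(G)$, then $F+xy$ is obtained from $F$
by adding $xy$ together with its ends.

A \emph{cut} is a triple $(X,W,Y)$ of disjoint sets with union $V(G)$ such that
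$X$ and $Y$ are nonempty. An edge of $G$ \emph{crosses} the cut if it has one
end in $X$ and the other in $Y$. For a subgraph $F$ of $G$, an \emph{$F$-cut} is
a cut with $|W|\le k-1$ all of whose crossing edges belong to $F$. Thus $F$ is
removable if and only if there is no $F$-cut.

Let $F$ be removable. An edge $xy\in E(G)\setminus E(F)$ is
\emph{$F$-essential} if $F+xy$ is not removable. In that case there is an
$(F+xy)$-cut $(X,W,Y)$, and $xy$ must cross it. If $x\in X$ and $y\in Y$, we
call it a \emph{cut for $(x,y)$}. Note that $xy$ is the only edge of $G-F$
crossing such a cut. Subgraphs of removable subgraphs are removable. Hence an
$F$-essential edge is $F'$-essential for every removable $F'\supseteq F$.

For $x\in V(F)$, a \emph{free neighbor} of $x$ is a vertex
$y\in N_G(x)\setminus V(F)$ such that $F+xy$ is removable.

The first lemma is a form of the uncrossing argument behind Mader's theorem on
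cycles of essential edges~\cite{mader}. We include its short proof.

\begin{lemma}\label{lem:disjoint}
Let $F$ be removable, and let $x$ be a vertex with $\deg_{G-F}(x)\ge k+1$. Let
$xy_1$ and $xy_2$ be distinct $F$-essential edges, and let $(X_i,W_i,Y_i)$ be a
cut for $(x,y_i)$ for $i=1,2$. Then $Y_1\cap Y_2=\varnothing$.
\end{lemma}
\begin{proof}
All neighbors in this proof are taken in the $k$-connected graph $G-F$. Put
$C=Y_1\cap Y_2$ and $D=(X_1\cap X_2)\setminus\{x\}$, and let
\begin{align*}
W_C&=(W_1\cap Y_2)\cup(W_1\cap W_2)\cup(Y_1\cap W_2),\\
W_D&=(W_1\cap X_2)\cup(W_1\cap W_2)\cup(X_1\cap W_2).
\end{align*}
Then $|W_C|+|W_D|=|W_1|+|W_2|\le2k-2$.

Suppose that $C\ne\varnothing$. The only neighbor of $x$ in $Y_i$ is $y_i$, so
neither $y_1$ nor $y_2$ lies in $C$. Therefore every neighbor of a vertex of $C$
lies in $C\cup W_C$. As $x\notin C\cup W_C$, we get $|W_C|\ge k$, and so
$|W_D|\le k-2$. Every neighbor of a vertex of $D$ lies in $D\cup W_D\cup\{x\}$,
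and this set is disjoint from $C$. Since $|W_D\cup\{x\}|<k$, it follows that
$D=\varnothing$. Now all neighbors of $x$ lie in $W_D\cup\{y_1,y_2\}$, which
contradicts $\deg_{G-F}(x)\ge k+1$.
\end{proof}

If removability is ignored, a vertex $x$ of $F$ has at least
$\deg_G(x)-|V(F)|+1$ neighbors outside $F$. The next lemma shows that each unit
lost from this bound comes from a vertex separator of $G$ itself.

\begin{lemma}\label{lem:count}
Let $F$ be removable, and let $x\in V(F)$ satisfy $\deg_{G-F}(x)\ge k+1$. Put
\[
P=\{v\in N_F(x):\deg_F(v)\ge2\}.
\]
There is a set $B\subseteq N_G(x)\setminus V(F)$, with a cut $(X_y,W_y,Y_y)$ for
$(x,y)$ for each $y\in B$, such that the following hold.
\begin{enumerate}[(i)]
\item The vertex $x$ has at least $\deg_G(x)-|V(F)|+1-|B|$ free neighbors.
\item The sets $P_y=P\cap Y_y$, for $y\in B$, are pairwise disjoint.
\item For each $y\in B$, the triple
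$(X_y\setminus\{x\},\ W_y\cup\{x\}\cup P_y,\ Y_y\setminus P_y)$ is a cut with no
crossing edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_0$ be the set of vertices of $N_G(x)\setminus V(F)$ that are not free,
and fix a cut $(X_y,W_y,Y_y)$ for $(x,y)$ for each $y\in B_0$. By
Lemma~\ref{lem:disjoint}, the sets $Y_y$ are pairwise disjoint. Let $U$ be the
set of vertices of $V(F)\setminus\{x\}$ not adjacent to $x$ in $G$, and put
\[
B=\{y\in B_0:Y_y\cap U=\varnothing\}.
\]
Then (ii) holds, and $|B_0|\le|B|+|U|$. Since $x$ has exactly $|V(F)|-1-|U|$
neighbors in $V(F)$, we obtain (i).

Let $y\in B$. Clearly $y\in Y_y\setminus P_y$. Also $x$ has a neighbor in $G-F$
outside $W_y\cup\{y\}$, and this neighbor lies in $X_y\setminus\{x\}$. So the
triple in (iii) is a cut. Suppose that an edge $uv$ crosses it, with
$u\in X_y\setminus\{x\}$ and $v\in Y_y\setminus P_y$. Then $uv\in E(F)$, so
$v\in V(F)$ and in particular $v\ne y$. As $v\notin U$, the pair $xv$ is an edge
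of $G$. It crosses $(X_y,W_y,Y_y)$ and therefore belongs to $F$. Hence
$v\in P_y$, a contradiction.
\end{proof}

%=======================================================================
\section{Regions and admissible subgraphs}\label{sec:regions}
%=======================================================================

In this section $\ell$, $\theta$, and $d$ are positive integers with
$\delta(G)\ge d>2\theta+k$. The \emph{weight} of a cut $(X,W,Y)$ is
$\ell|W|+e(X,Y)$. The cut \emph{splits} a set $A$ if both $X$ and $Y$ meet $A$.

For disjoint sets $A,S\subseteq V(G)$ with $A\ne\varnothing$, put
\[
b(A,S)=\ell|S|+e\bigl(A,\,V(G)\setminus(A\cup S)\bigr).
\]
An \emph{$(\ell,\theta)$-region} is a pair $(A,S)$ with $b(A,S)\le2\theta$ and,
subject to this, with $|A|$ minimum. Regions exist because
$b(V(G),\varnothing)=0$. Taking a smallest set with a light boundary is a
familiar way to isolate a well-connected part of a graph; see, for
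instance,~\cite{ptt}.

Fix a region $(A,S)$, and put $R=V(G)\setminus(A\cup S)$. The definition gives
\begin{equation}\label{eq:region}
|S|\le2\theta/\ell
\qquad\text{and}\qquad
|N_G(a)\cap A|\ge d-2\theta\quad\text{for every }a\in A.
\end{equation}

\begin{lemma}\label{lem:split}
No cut of weight at most $\theta$ splits $A$.
\end{lemma}
\begin{proof}
Suppose that $(X,W,Y)$ is such a cut. An edge from $A\cap X$ to a vertex outside
$(A\cap X)\cup W\cup(S\cap X)$ ends in $Y$ or in $R$. Thus
\[
b\bigl(A\cap X,\,W\cup(S\cap X)\bigr)
\le\theta+\ell|S\cap X|+e(A\cap X,R),
\]
and the same holds with $Y$ in place of $X$. The two right-hand sides sum to at
most $2\theta+b(A,S)\le4\theta$, so one of them is at most $2\theta$. Both
$A\cap X$ and $A\cap Y$ are nonempty proper subsets of $A$, and this contradicts
the minimality of $|A|$.
\end{proof}

The set $A$ may be too small to hold our forest, so we shall have to use edges
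between $A$ and $S$. We set some of them aside to keep the rest of $G$ attached
to $A$. Let $Z_0$ be the set of vertices of $A$ with a neighbor in $R$. Let $M$
be a maximum matching among the edges between $S$ and $A\setminus Z_0$, and put
\[
Z=Z_0\cup(V(M)\cap A).
\]
Then
\begin{equation}\label{eq:Z}
|Z|\le e(A,R)+|S|\le2\theta.
\end{equation}
Let $Q$ be the graph on $A\cup S$ formed by the edges of $G[A]$ and the edges of
$G$ between $A\setminus Z$ and $S$. Every edge of $G$ at a vertex of
$A\setminus Z$ belongs to $Q$. A subgraph of $Q$ is \emph{admissible} if each
vertex of $S$ is incident with at most two of its edges.

\begin{lemma}\label{lem:admissible}
Let $F$ be admissible, and let $(X,W,Y)$ be an $F$-cut. Then this cut splits
$A$. Moreover, each of $X$ and $Y$ contains at least $d-2\theta-k+2-\Delta(F)$
vertices of $A$.
\end{lemma}
\begin{proof}
Suppose that $Y\cap A=\varnothing$. By K\H{o}nig's theorem~\cite{diestel}, the
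edges between $S$ and $A\setminus Z_0$ have a vertex cover $C$ consisting of
exactly one end of each edge of $M$. Put $J=Y\cap C$, a subset of $S$, and let
$J'$ be the set of vertices matched to $J$ by $M$. Then $J'\subseteq Z$, and
$J'$ is disjoint from $Z_0\cup C$.

No edge of $F$ goes from $Z$ to a vertex outside $A$. Hence every vertex of $Z$
with a neighbor in $Y$ lies in $W$. In particular $J'\subseteq W$, so
\[
W'=(W\setminus J')\cup J
\]
has at most $k-1$ vertices.

Let $uv\in E(G)$ with $v\in Y\setminus J$ and $u\notin Y\setminus J$. We claim
that $u\in W'$. This is clear if $u\in Y$. If $u\notin A\cup Y$, then $uv$ has
no end in $A$ and so is not in $F$; thus $u\in W\setminus J'$. Finally, let
$u\in A$. If $v\in R$, then $u\in Z_0$. If $v\in S$, then $v\notin C$ gives
$u\in Z_0\cup C$. In both cases $u\in Z\setminus J'$, and so
$u\in W\setminus J'$. This proves the claim.

A vertex of $Y$ has degree at least $d-2$ in $G-F$, with all its neighbors in
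$Y\cup W$. Therefore $|Y|\ge d-k>|S|$, and $Y\setminus J$ is nonempty.
By~\eqref{eq:region} we have $|A|>k$, so $A\setminus W'$ is nonempty too. Thus
$G$ becomes disconnected when the vertices of $W'$ are deleted, a contradiction.
By symmetry, both $X$ and $Y$ meet $A$.

Now take $a\in X\cap A$. Of its at least $d-2\theta$ neighbors in $A$, at most
$k-1$ lie in $W$ and at most $\Delta(F)$ lie in $Y$. Counting $a$ itself gives
the stated bound for $X$, and the same argument applies to $Y$.
\end{proof}

%=======================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
%=======================================================================

The theorem reduces easily to the case of a tree with as many edges as the
degree bound allows. In the lemmas of this section we therefore assume that
\[
\delta(G)\ge d\ge2500k,
\]
and that $T$ is a tree with exactly $d$ edges and with $\Delta(T)\le d-k$.
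Whenever a region $(A,S)$ has been chosen, $Z$ and $Q$ are as in
Section~\ref{sec:regions}. During an embedding, a vertex of $G$ is
\emph{unused} if it is not yet the image of a vertex of $T$.

We begin with trees that are close to stars.

\begin{lemma}\label{lem:star}
If $\Delta(T)>d-5k$, then $G$ contains a removable copy of $T$.
\end{lemma}
\begin{proof}
Let $(A,S)$ be a $(25,250k)$-region. Put $\Delta=\Delta(T)$, and let $c$ be a
vertex of $T$ of degree $\Delta$. Obtain $T'$ from $T$ by deleting the leaves
adjacent to $c$. Fewer than $5k$ edges of $T$ avoid $c$, so $c$ has fewer than
$5k$ neighbors in $T'$, and $T'$ has fewer than $10k$ edges.

By~\eqref{eq:region} and~\eqref{eq:Z}, we have $\delta(G[A])\ge2000k$ and
$|Z|\le500k$. So we can greedily find a copy $F'$ of $T'$ in $G[A]$ in which $c$
is mapped to a vertex $x\in A\setminus Z$. Exactly $d-\Delta$ vertices of $F'$
lie outside $\{x\}\cup N_{F'}(x)$. Choose a set
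\[
K\subseteq(N_G(x)\cap A)\setminus N_{F'}(x),\qquad|K|=d-\Delta\ge k,
\]
that contains all of these vertices that are adjacent to $x$ in $G$. At least
$\Delta-\deg_{F'}(x)$ neighbors of $x$ lie outside $K\cup N_{F'}(x)$, and they
are all unused. Map the deleted leaves to such neighbors. The resulting copy $F$
of $T$ is admissible because $x\notin Z$.

Suppose that $(X,W,Y)$ is an $F$-cut. It splits $A$ by
Lemma~\ref{lem:admissible}. If $x\in X$, then $K\subseteq X\cup W$, as no edge
from $x$ to $K$ is in $F$. Since $|K|>|W|$, the set $X\setminus\{x\}$ then still
meets $A$. The case $x\in Y$ is symmetric. Hence, wherever $x$ lies,
\[
(X\setminus\{x\},\ W\cup\{x\},\ Y\setminus\{x\})
\]
is a cut that splits $A$. Its crossing edges are edges of $F$ that avoid $x$, so
its weight is at most $25k+5k$. This contradicts Lemma~\ref{lem:split}.
\end{proof}

If $T$ has many leaves, then only leaves need to be placed on the boundary of
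the region.

\begin{lemma}\label{lem:many}
If $\Delta(T)\le d-5k$ and $T$ has at least $4k+4$ leaves, then $G$ contains a
removable copy of $T$.
\end{lemma}
\begin{proof}
Let $(A,S)$ be a $(1,k+1)$-region, so that $|S\cup Z|\le4k+4$. Let $T_0$ be the
tree obtained by deleting all leaves of $T$. Since $T$ is not a star, $T_0$ has
at least two vertices. We embed $T$ one vertex at a time, mapping $V(T_0)$ into
$A\setminus Z$ and keeping the current image $F$ connected and removable. Then
$F$ is always admissible.

Consider a step in which a new neighbor is to be attached to
$x\in V(F)\cap(A\setminus Z)$. We have $\deg_F(x)<\Delta(T)$, so
Lemma~\ref{lem:count} applies; we use its notation. Let $y\in B$. The graph
$F+xy$ is admissible and has maximum degree at most $d-5k$. By
Lemma~\ref{lem:admissible}, each of $X_y$ and $Y_y$ contains at least $2k\ge2$
vertices of $A$. If $|P_y|\le1$, then the cut in Lemma~\ref{lem:count}(iii)
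splits $A$ and has weight at most $k+1$, contrary to Lemma~\ref{lem:split}. So
$|P_y|\ge2$ for every $y\in B$, and the number of free neighbors of $x$ is at
least
\begin{equation}\label{eq:many}
d-|V(F)|+1-\lfloor|P|/2\rfloor.
\end{equation}

First embed $T_0$ in breadth-first order, starting at any vertex of
$A\setminus Z$. In each step, $P$ contains at most the image of the parent of
the vertex being extended, and $|V(F)|\le d-(4k+4)$. Thus~\eqref{eq:many} is at
least $4k+5$, and there is a free neighbor in $A\setminus Z$.

Next we attach the leaves of $T$. Let $\lambda$ be the number of leaves of
$T_0$. For each leaf of $T_0$, reserve one adjacent leaf of $T$. Attach the
unreserved leaves first. The vertices of $P$ are images of vertices of $T_0$, so
in these steps $|P|\le\Delta(T_0)\le\lambda$ and $|V(F)|\le d-\lambda$. Then
attach the reserved leaves; in these steps $|P|\le1$ and $|V(F)|\le d$. In both
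cases~\eqref{eq:many} is positive, so the embedding can be completed.
\end{proof}

When $T$ has few leaves, some of its inner vertices may have to be placed in
$S\cup Z$. We shall use such vertices as early as possible. The next lemma
provides extra free neighbors for a vertex that was often out of reach. Given a
removable graph $F$ and distinct vertices $x,u\in V(F)\cap A$, we say that $x$
\emph{misses} $u$ if $xu$ is not an edge of $G$ or is $F$-essential.

\begin{lemma}\label{lem:slack}
Let $(A,S)$ be a $(25,250k)$-region, and let $F$ be admissible and removable
with $\Delta(F)\le7k$. Suppose that $x\in V(F)\cap A$ misses at least $\mu$
vertices. Then $N_Q(x)$ contains at least
\[
\deg_Q(x)-|V(F)|+1+\mu/2
\]
free neighbors of $x$.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices of $V(F)\setminus\{x\}$ not adjacent to $x$ in
$G$. Among the vertices $y\in N_Q(x)$ for which $xy$ is $F$-essential, let $B_1$
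consist of those outside $V(F)$, and $B_2$ of those in $V(F)\cap A$. Then
$\mu\le|U|+|B_2|$.

Let $y\in B_1\cup B_2$, let $(X,W,Y)$ be a cut for $(x,y)$, and put
$D=V(F)\cap Y$. The graph $F+xy$ is admissible and has maximum degree at most
$7k+1$. By Lemma~\ref{lem:admissible}, each of $X$ and $Y$ contains more than
$7k+2$ vertices of $A$. Suppose that $|D|\le7k+2$. Then
$(X,\,W\cup D,\,Y\setminus D)$ is a cut that splits $A$. No edge other than $xy$
crosses it, so its weight is at most $25(8k+1)+1\le250k$, contrary to
Lemma~\ref{lem:split}. Hence $|D|\ge7k+3$. Since $x$ has at most $7k+1$
neighbors in $Y$, we get $|Y\cap U|\ge2$.

Lemma~\ref{lem:disjoint} now gives $|U|\ge2(|B_1|+|B_2|)$, and therefore
\[
|U|-|B_1|\ge|U|/2+|B_2|\ge\mu/2.
\]
The number of free neighbors in $N_Q(x)$ is at least
$\deg_Q(x)-(|V(F)|-1-|U|)-|B_1|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:few}
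If $T$ has at most $4k+3$ leaves, then $G$ contains a removable copy of $T$.
\end{lemma}
\begin{proof}
The tree $T$ has at most $7k$ leaves. So $\Delta(T)\le7k$, and at most $14k$ of
its vertices have degree different from $2$. Root $T$ at a leaf, and let
$v_0,v_1,\ldots,v_d$ be a depth-first preorder of its vertices. If $v_i$ has
degree $2$, then $v_{i+1}$ is its only child.

Let $(A,S)$ be a $(25,250k)$-region. By~\eqref{eq:region} and~\eqref{eq:Z},
\[
|S|\le20k,\qquad|Z|\le500k,\qquad\delta(G[A])\ge d-500k\ge2000k.
\]
We embed $T$ in three stages and write $F$ for the current image.

\medskip\noindent\emph{Stage 1: the vertices $v_0,\ldots,v_{225k}$.}
Call an index $i\in\{0,3,\ldots,225k-3\}$ \emph{good} if $v_i$, $v_{i+1}$, and
$v_{i+2}$ all have degree $2$. At least $75k-14k\ge60k$ indices are good.

Map $v_0$ into $A$, and embed the subsequent vertices in order. By default, a
vertex is mapped to any unused neighbor in $A$ of the image of its parent. There
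is one exception. Suppose that $i$ is good, that $v_i$ has just been mapped to
$p$, and that $G$ has a path $pws$ in which $w\in A\setminus Z$ and $s\in S$ are
both unused. We then call $i$ \emph{successful} and map $v_{i+1}$ to $w$. If $s$
has a further unused neighbor $w'\in A\setminus Z$, we also map $v_{i+2}$ to $s$
and $v_{i+3}$ to $w'$.

A vertex mapped into $S$ has its only child embedded at the same time. Hence
every default step starts from a vertex of $A$, and it is possible because
$\delta(G[A])>225k$. The graph $F$ obtained in this stage is admissible and has
$225k$ edges. An $F$-cut would have weight at most $25(k-1)+225k\le250k$, and it
would split $A$ by Lemma~\ref{lem:admissible}. So $F$ is removable by
Lemma~\ref{lem:split}.

After a successful index, the chosen vertex $s$ is either used or has no unused
neighbor in $A\setminus Z$, so it is never chosen again. Thus at most $20k$
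indices are successful, and at least $40k$ good indices $i$ are not. Considering
the images of the corresponding vertices $v_i$, which all lie in $A$, we obtain
the following.
\begin{enumerate}
\item[(a)] If $x\in A\setminus Z$ and $s\in S$ are adjacent and both unused after
Stage~1, then $x$ is non-adjacent to at least $40k$ vertices of $V(F)\cap A$.
\end{enumerate}

From here on, each new vertex is mapped to a free neighbor in $A$ of the image
of its parent. This keeps $F$ admissible and removable. By
Lemma~\ref{lem:slack} with $\mu=0$, a vertex $x\in V(F)\cap A$ has at least
$|N_G(x)\cap A|-|V(F)|+1$ free neighbors in $A$. So such a step is always
possible while $|V(F)|\le2000k$.

\medskip\noindent\emph{Stage 2: the vertices $v_{225k+1},\ldots,v_{1750k}$.}
Embed these vertices in order, choosing a free neighbor in $Z$ whenever there is
one. In at least $1525k-14k\ge1500k$ of these steps, the vertex $v_{i+1}$ is
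attached to $v_i$. At most $500k$ steps choose a vertex of $Z$. Hence there are
at least $1000k$ distinct vertices $p\in V(F)\cap A$, each of which had no free
neighbor in $Z$ at some time during this stage. If $x\in Z$ was unused at that
time, then $px$ was a non-edge or an essential edge, and it stays so as $F$
grows. This gives the following.
\begin{enumerate}
\item[(b)] If $x\in Z$ is unused after Stage~2 and is used later, then from that
time on it misses at least $1000k$ vertices.
\end{enumerate}

\medskip\noindent\emph{Stage 3: the remaining vertices.}
First embed all children of $v_0,\ldots,v_{1750k}$ that are not yet embedded.
They are the roots of disjoint subtrees, each containing a leaf of $T$, so there
are at most $7k$ of them. Thus $|V(F)|\le2000k$ during these steps.

Then embed the other vertices, each after its parent. In each of these steps
$|V(F)|\le d$, and the image $x$ of the parent is a vertex of $A$ that was
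unused after Stage~2. We use Lemma~\ref{lem:slack} to find a free neighbor of
$x$ in $A$.

If $x\in Z$, then $N_Q(x)\subseteq A$ and $\deg_Q(x)\ge d-500k$. By~(b) we may
take $\mu=1000k$, and we obtain a free neighbor in $A$.

If $x\notin Z$, then $\deg_Q(x)\ge d$. If $x$ has no unused neighbor in $S$,
then $\mu=0$ gives a free neighbor, and it must lie in $A$. Otherwise, by~(a) we
may take $\mu=40k$. We obtain at least $20k+1>|S|$ free neighbors in $A\cup S$,
and one of them lies in $A$.

So every step can be carried out, and the final graph $F$ is a removable copy of
$T$.
\end{proof}

We can now combine the three cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=\max\{k+\Delta(F),\,m-1,\,2500k\}$. Add isolated vertices to $F$ until it
has $d+1$ vertices. While the forest is disconnected, add an edge between two
vertices of degree at most $1$ in different components. This produces a tree
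$T\supseteq F$ with $d$ edges and
\[
\Delta(T)\le\max\{\Delta(F),2\}\le d-k.
\]
One of Lemmas~\ref{lem:star}, \ref{lem:many}, and~\ref{lem:few} applies to $T$.
Hence $G$ contains a removable copy of $T$, and the copy of $F$ inside it is
removable too.
\end{proof}

%=======================================================================
\section{Spare connectivity and further questions}\label{sec:further}
%=======================================================================

\subsection{Proof of Theorem~\ref{thm:spare}}

Here no region is needed, because the connectivity of $G$ already restricts the
separators produced by Lemma~\ref{lem:count}.

\begin{proof}[Proof of Theorem~\ref{thm:spare}]
We embed the components of $F$ one after another, each in breadth-first order,
and keep the current image $F'$ removable. The root of a component is mapped to
any unused vertex, which exists since $|V(G)|\ge m$.

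Consider a step in which a child is to be attached to $x\in V(F')$. Then
$|V(F')|\le m-1$ and $\deg_{F'}(x)<\Delta(F)$, so $\deg_{G-F'}(x)\ge k+1$. Apply
Lemma~\ref{lem:count} to $F'$ and $x$. The breadth-first order gives $|P|\le1$.
For each $y\in B$, part~(iii) of that lemma yields a vertex separator of $G$ of
size at most $k+|P_y|$.

In case~(i) of the theorem there is no such separator, so $B=\varnothing$. In
case~(ii) every $P_y$ is nonempty, and as these sets are disjoint, $|B|\le1$.
Either way, $x$ has at least $\delta(G)-m+2-|B|\ge1$ free neighbors, and we map
the child to one of them.
\end{proof}

\subsection{A conjecture for small forests}

The proof of Theorem~\ref{thm:main} needs the boundary of a region to be small
compared with the minimum degree. Better constants would not remove this need:
if $\delta(G)\le2k+2$, then the set $A$ of a $(1,k+1)$-region is a single
vertex. Nevertheless, we know of no obstruction other than complete graphs.

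\begin{conjecture}\label{con:all}
For every $k\ge1$ and every forest $F$ with $m$ vertices and at least one edge,
\[
f(k,F)=\max\{k+\Delta(F),\,m-1\}.
\]
\end{conjecture}

By Theorems~\ref{thm:main} and~\ref{thm:spare}, a graph refuting
Conjecture~\ref{con:all} would have connectivity $k$ or $k+1$ and minimum degree
less than $2500k$.

\end{document}
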